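\documentclass{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\femp}{\mathsf{emp}}
\newcommand{\fnext}{\mathsf{next}}
\newcommand{\flseg}{\mathsf{lseg}}
\newcommand{\fvalid}{\mathsf{valid}}
\newcommand{\finvalid}{\mathsf{invalid}}
\newcommand{\fn}[1]{\text{\normalfont\itshape #1}}
\newcommand{\Addr}{\fn{addr}}
\newcommand{\Empty}{\fn{empty}}
\newcommand{\Collide}{\fn{collide}}
\newcommand{\WF}{\fn{well-formed}}
\newcommand{\Alloc}{\fn{alloc}}
\newcommand{\Residue}{\fn{residue}}
\newcommand{\Enclosed}{\fn{enclosed}}
\newcommand{\Step}{\fn{match-step}}
\newcommand{\Match}{\fn{match}}
\newcommand{\Prove}{\fn{prove}}
\DeclareMathOperator{\dom}{dom}

\title{A Short Correctness Proof for\\ Separation Logic Modulo Theories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Verification conditions for pointer programs mix statements about heap shape with statements in theories such as arithmetic.
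Navarro P\'erez and Rybalchenko gave a procedure that decides such entailments for list segments and any theory handled by an SMT solver.
We give a short, self-contained proof that their procedure, unchanged, terminates and is sound and complete.
The proof fixes one model of the antecedent and shows that no step of the procedure changes whether the remaining heap satisfies the remaining consequent.
This invariant gives soundness at once.
It also reduces completeness to the last state of a run, which is settled by comparing two heaps.
\end{abstract}

\section{Introduction}

Program verifiers rely on SMT solvers to reason about scalar data, and many of them use separation logic~\cite{Rey02} to describe the heap.
Navarro P\'erez and Rybalchenko~\cite{NR13} joined the two in a decision procedure for entailments
$\Pi \land \Sigma \to \Pi' \land \Sigma'$,
where $\Pi,\Pi'$ are arbitrary theory formulas and $\Sigma,\Sigma'$ are spatial conjunctions of pointers and acyclic list segments.
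The solver proposes a stack.
A function $\Match$ then cancels $\Sigma$ against $\Sigma'$ one predicate at a time, and returns a formula describing stacks for which the same cancellations work.

The procedure is short, but its correctness proof is an induction with ten subcases, supported by three propositions that are left to inspection.
Much of the effort goes into countermodels.
One is built where the run fails, and is then carried back through the recursion and rebuilt at every matching step.

In this paper we prove the same theorems from two observations.
The first is that a matching step is an equivalence \emph{on each individual model} of $\Sigma$.
Remove the cells of the matched predicate: what is left satisfies the new consequent exactly when the heap satisfied the old one.
A single invariant therefore serves for both soundness and completeness, and no heap needs repair along the run.
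The second observation concerns the last state.
If the entailment is valid, we may insert a cell into a segment of the smallest model, and the new cell must belong to the same predicate of the consequent as the cell before it.
Read off for all possible new cells, this is exactly the side condition of a matching step, so the run cannot be stuck.

Section~\ref{sec:ill} shows both observations on an example, and Section~\ref{sec:pre} fixes the logic.
Section~\ref{sec:proc} recalls the procedure and states the theorems.
Section~\ref{sec:proofs} proves them from the definitions, and Section~\ref{sec:con} concludes.

\paragraph{\bfseries Related work}
The procedure and the theorems are those of~\cite{NR13}, which builds on a superposition-based prover by the same authors~\cite{NR11}.
The smallest model of a conjunction, and the idea of refuting an entailment by routing a segment through an unallocated end point, are also taken from~\cite{NR13}.
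Our definitions and comparisons refer to its arXiv version; we have not compared with the proceedings text.

The plan of using validity-preserving rules and then refuting stuck entailments goes back to Berdine, Calcagno and O'Hearn~\cite{BCO04}, as does the use of two-cell segments.
Cancelling a cell or a segment against the front of another segment is familiar from their proof systems~\cite{BCO04,BCO05}.
Precision is a standard notion~\cite{OYR04}, and is exploited in translations to SMT~\cite{PWZ13,KJW18}.
What we add is the arrangement: an invariant about one fixed heap, in place of the validity of intermediate entailments, and one use of precision to handle the stuck segments.

Other decision procedures for list segments rest on graph normal forms and homomorphisms~\cite{CHOPW11}, on a logic of reachability~\cite{PWZ13}, on small-model theorems~\cite{KJW18,DRVZ24}, or on cyclic proofs~\cite{LL22}.
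They concern different algorithms, and to derive the theorems below from them one would still have to analyse $\Match$ and the formula it returns.
We use none of these results.

\section{Illustration}\label{sec:ill}

Consider the entailment
\[
x<y<z\le u \;\land\;
\underbrace{\flseg(x,y) * \flseg(y,z) * \fnext(u,v)}_{\Sigma}
\;\to\;
\underbrace{\flseg(x,z) * \fnext(u,v)}_{\Sigma'}\;.
\]

Take first a stack with $z=u$.
Fix a model of $\Sigma$, and let $k$ be its part for $\flseg(x,y)$.
The location $z$ belongs to the part for $\fnext(u,v)$, so it is not allocated in $k$, and a segment from $x$ to $z$ has to run through all of $k$.
Thus the heap satisfies $\Sigma'$ exactly when the heap without $k$ satisfies $\flseg(y,z)*\fnext(u,v)$.
The other predicates cancel in the same way.
We end by asking whether the empty heap satisfies the empty conjunction, and it does.

Now take a stack with $z<u$.
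The procedure cancels $\fnext(u,v)$ and stops, with $\flseg(x,y)*\flseg(y,z)$ on the left and $\flseg(x,z)$ on the right.
The smallest model $\{x\mapsto y,\ y\mapsto z\}$ of the left side satisfies the right side.
But nothing keeps $z$ out of the first segment, and the detour $\{x\mapsto z,\ z\mapsto y,\ y\mapsto z\}$ satisfies the left side only.
The step already taken was an equivalence on every model, so this heap, with the cell $u\mapsto v$, refutes the original entailment.

\section{Preliminaries}\label{sec:pre}

For partial functions, $f*g$ denotes the union of $f$ and $g$ and asserts that their domains are disjoint.

\paragraph{\bfseries Syntax of separation logic}
\emph{Pure} expressions and formulas come from a sorted language with equality $\simeq$, the boolean connectives, a sort of integers, and any further theory symbols.
A \emph{spatial predicate} is $\femp$, a \emph{pointer} $\fnext(x,y)$, or a \emph{segment} $\flseg(x,y)$, where the \emph{arguments} $x,y$ are pure integer expressions.
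A \emph{spatial conjunction} $\Sigma=S_1*\dots*S_n$ is a multiset of $|\Sigma|=n\ge 0$ spatial predicates.
By $S\in\Sigma$ we always mean one occurrence.

\paragraph{\bfseries Semantics of separation logic}
A \emph{stack} $s$ interprets the uninterpreted symbols, and so gives a value $s(e)$ to each pure expression $e$.
A \emph{heap} $h$ is a partial function from integers to values.
Its elements $a\mapsto b$ are \emph{cells}, and it \emph{allocates} the locations in $\dom h$.
Pure formulas ignore the heap, the logical connectives have their usual meaning, and
\begin{align*}
s,h &\models \femp && \text{iff } h=\emptyset,\\
s,h &\models \fnext(x,y) && \text{iff } h=\{s(x)\mapsto s(y)\},\\
s,h &\models F_1*F_2 && \text{iff } h=h_1*h_2 \text{ with } s,h_1\models F_1 \text{ and } s,h_2\models F_2.
\end{align*}
The empty conjunction $\emptyset$ has the meaning of $\femp$.
Segments are defined inductively by
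\[
\flseg(x,z)\;\equiv\;(x\simeq z\land\femp)\;\lor\;\bigl(x\not\simeq z\land\exists u.\ \fnext(x,u)*\flseg(u,z)\bigr).
\]
We write $s\models F$ if $s,h\models F$ for all heaps $h$, and call $F$ \emph{valid} if $s\models F$ for all stacks $s$.

\section{Decision procedure for list segments and SMT theories}\label{sec:proc}

Figure~\ref{fig:alg} shows the procedure of~\cite{NR13}, whose ingredients we now recall.
As there, the solver is assumed to decide the pure formulas submitted to it and to supply a model when one exists.

\begin{figure}[t]
\small
\begin{tabbing}
\quad\=\quad\=\quad\=\kill
\textbf{function} $\Prove(\Pi\land\Sigma\to\Pi'\land\Sigma')$\\
\> $\Gamma := \Pi\land\WF(\Sigma)$\\
\> \textbf{while} there is $s\models\Gamma$ \textbf{do}\\
\>\> $U := \Match(s,\Sigma,\Sigma,\Sigma')$\\
\>\> \textbf{if} $s\not\models\Pi'\land U$ \textbf{then return} $\finvalid$\\
\>\> $\Gamma := \Gamma\land\lnot(\Pi'\land U)$\\
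\> \textbf{return} $\fvalid$\\[1.5ex]
\textbf{function} $\Match(s,\hat\Sigma,\Sigma,\Sigma')$\\
\> \textbf{if} some $S\in\Sigma$ has $s\models\Empty(S)$\\
\>\> \textbf{return} $\Empty(S)\land\Match(s,\hat\Sigma,\Sigma\setminus S,\Sigma')$\\
\> \textbf{if} some $S'\in\Sigma'$ has $s\models\Empty(S')$\\
\>\> \textbf{return} $\Empty(S')\land\Match(s,\hat\Sigma,\Sigma,\Sigma'\setminus S')$\\
\> \textbf{if} some $S\in\Sigma$ and $S'\in\Sigma'$ have $s\models\Step(\hat\Sigma,S,S')$\\
\>\> \textbf{return} $\Step(\hat\Sigma,S,S')\land\Match(s,\hat\Sigma,\Sigma\setminus S,(\Sigma'\setminus S')*\Residue(S,S'))$\\
\> \textbf{if} $\Sigma=\Sigma'=\emptyset$ \textbf{then return} $\top$ \textbf{else return} $\bot$
\end{tabbing}
\caption{The entailment checker of~\cite{NR13}. All choices may be made arbitrarily.}
\label{fig:alg}
\end{figure}

\paragraph{\bfseries Well-formedness}
The \emph{address} $\Addr(S)$ of a pointer or segment is its first argument.
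The formula $\Empty(S)$ is $\top$ for $\femp$, is $\bot$ for a pointer, and is $x\simeq y$ for $\flseg(x,y)$.
For $\Sigma=S_1*\dots*S_n$ put
\begin{align*}
\Collide(S,S') &= \lnot\Empty(S)\land\lnot\Empty(S')\land\Addr(S)\simeq\Addr(S'),\\
\WF(\Sigma) &= \textstyle\bigwedge_{i<j}\lnot\Collide(S_i,S_j),\\
\Alloc(\Sigma,z) &= \textstyle\bigvee_i\bigl(\lnot\Empty(S_i)\land z\simeq\Addr(S_i)\bigr).
\end{align*}
A conjunction that mentions the address of $\femp$ is read as $\bot$.

\begin{theorem}\label{thm:wf}
For every stack $s$, there is a heap $h$ with $s,h\models\Sigma$ if and only if $s\models\WF(\Sigma)$.
\end{theorem}

\paragraph{\bfseries Matching step}
The formula $\Step(\Sigma,S,S')$ is the conjunction of $\Collide(S,S')$ and $\Enclosed(\Sigma,S,S')$, where:
\[
\setlength{\arraycolsep}{7pt}
\begin{array}{cc|cc}
S & S' & \Residue(S,S') & \Enclosed(\Sigma,S,S')\\\hline
\fnext(x,y) & \fnext(x',z) & \femp & y\simeq z\\
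\flseg(x,y) & \fnext(x',z) & \femp & \bot\\
\fnext(x,y) & \flseg(x',z) & \flseg(y,z) & \top\\
\flseg(x,y) & \flseg(x',z) & \flseg(y,z) & y\not\simeq z\to\Alloc(\Sigma,z)
\end{array}
\]

\paragraph{\bfseries Matching and proving}
The main result is Theorem~\ref{thm:prove}, and Theorem~\ref{thm:match} is its spatial core.

\begin{theorem}\label{thm:match}
Let $s\models\WF(\Sigma)$. Then $\Match(s,\Sigma,\Sigma,\Sigma')$ returns a pure formula $U$ after at most $|\Sigma|+|\Sigma'|$ recursive calls, and
\begin{itemize}
\item the entailment $U\land\Sigma\to\Sigma'$ is valid;
\item if $s\not\models U$ then $s\not\models\Sigma\to\Sigma'$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{thm:prove}
For all pure formulas $\Pi,\Pi'$ and spatial conjunctions $\Sigma,\Sigma'$, the call $\Prove(\Pi\land\Sigma\to\Pi'\land\Sigma')$ terminates, and it returns $\fvalid$ if and only if the entailment is valid.
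\end{theorem}

\section{Proofs of correctness}\label{sec:proofs}

Once a stack is fixed we omit it from $\models$, identify expressions with their values, and call $S$ \emph{empty} if $\Empty(S)$ holds.
A \emph{path from $x$ to $y$} is a heap
$\{a_0\mapsto a_1\}*\dots*\{a_{r-1}\mapsto a_r\}$ with $r\ge0$, $a_0=x$ and $a_r=y$.

\begin{proposition}\label{prop:basic}
Fix a stack and a spatial conjunction $F$.
\begin{enumerate}
\item[(a)] The models of $\flseg(x,y)$ are the paths from $x$ to $y$ that do not allocate $y$.
\item[(b)] \emph{Precision.} A heap has at most one subheap that satisfies $F$.
\item[(c)] \emph{Cancellation.} If $k$ is a path from $x$ to $y$ that does not allocate $z$, and $g$ is disjoint from $k$, then
\[
k*g\models\flseg(x,z)*F \quad\text{iff}\quad g\models\flseg(y,z)*F .
\]
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Unroll the definition. Each round adds a cell at a location other than $y$, and the recursion ends on arrival at $y$.

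(b) Pointers and $\femp$ have only one model. A subheap satisfying $\flseg(x,y)$ consists of the cells met from $x$ until the first arrival at $y$. So the subheap for each conjunct of $F$ is determined, and hence so is their union.

(c) Removing one cell at a time, we need only treat $k=\{x\mapsto y\}$. Then $x\ne z$, so $\flseg(x,z)$ means $\exists u.\ \fnext(x,u)*\flseg(u,z)$. The only subheap of $k*g$ that can satisfy $\fnext(x,u)$ is $k$, with $u=y$. \qed
\end{proof}

\paragraph{\bfseries Well-formedness}
A \emph{layout} of $\Sigma$ under a stack is a family $h=(h_S)_{S\in\Sigma}$ of pairwise disjoint heaps with $h_S\models S$.
For $\Delta\subseteq\Sigma$ let $h[\Delta]$ be the union of the $h_S$ with $S\in\Delta$.
The models of $\Sigma$ are exactly the heaps $h[\Sigma]$.

\begin{proof}[of Theorem~\ref{thm:wf}]
If $S$ is empty, let $c_S=\emptyset$, its only model.
If $S$ is non-empty with arguments $(x,y)$, let $c_S=\{x\mapsto y\}$; this is a model of $S$, and every model of $S$ allocates $x$.
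So $\Sigma$ has a layout exactly when the heaps $c_S$ are pairwise disjoint, and that is what $\WF(\Sigma)$ says. \qed
\end{proof}

When $\WF(\Sigma)$ holds we call $c$ the \emph{canonical layout}.
Note that $\Alloc(\Sigma,z)$ then says $z\in\dom c[\Sigma]$.

\paragraph{\bfseries Matching and proving}
Let $s\models\WF(\Sigma)$ and fix a run of $\Match(s,\Sigma,\Sigma,\Sigma')$.
Its last two parameters pass through states
\[
(\Sigma,\Sigma')=(\Sigma_0,\Sigma'_0),\ (\Sigma_1,\Sigma'_1),\ \dots,\ (\Sigma_m,\Sigma'_m),
\]
with $\Sigma_i\subseteq\Sigma$, while $\hat\Sigma$ remains $\Sigma$.
Each step lowers $|\Sigma_i|+|\Sigma'_i|$ by one, so the run is finite and $m\le|\Sigma|+|\Sigma'|$.
Let $G$ be the conjunction of the $m$ conditions under which the steps were taken; thus $s\models G$.
The result $U$ is $G\land\top$ if $\Sigma_m=\Sigma'_m=\emptyset$, and $G\land\bot$ otherwise.

\begin{proposition}[Invariance]\label{prop:inv}
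Under any stack that satisfies $G$, and for every layout $h$ of $\Sigma$,
\[
h[\Sigma]\models\Sigma' \quad\text{iff}\quad h[\Sigma_m]\models\Sigma'_m .
\]
\end{proposition}

\begin{proof}
We show that no step changes the truth value of $h[\Sigma_i]\models\Sigma'_i$.
Dropping an empty predicate changes neither the heap nor the meaning of the formula.
A matching step takes non-empty predicates $S$ and $S'$ with a common address, say with arguments $(x,y)$ and $(x,z)$.
It removes $h_S$ from the heap and replaces $S'$ by the residue.

If $S'$ is a pointer, then $\Enclosed$ makes $S$ a pointer with $y=z$.
So $h_S$ is the only model of $S'$, and removing both preserves the truth value.

If $S'$ is a segment, then $z\ne x$, and by cancellation it suffices to show that the path $h_S$ does not allocate $z$.
A pointer $S$ allocates only $x$.
For a segment $S$, the condition $\Enclosed$ says that $z=y$, which $h_S$ does not allocate, or that $z$ is the address of a non-empty $T\in\Sigma$.
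In the latter case $T$ is not $S$, because $z\neq x$, and so $z$ is allocated in a heap $h_T$ disjoint from~$h_S$. \qed
\end{proof}

\begin{proposition}[Progress]\label{prop:prog}
If, under $s$, every layout $h$ of $\Sigma$ satisfies $h[\Sigma_m]\models\Sigma'_m$, then $\Sigma_m=\Sigma'_m=\emptyset$.
\end{proposition}

\begin{proof}
Let $c$ be the canonical layout and $A=\dom c[\Sigma]$.
The last state contains no empty predicate and admits no matching step.
If $\Sigma'_m=\emptyset$, then $c[\Sigma_m]=\emptyset$, and hence $\Sigma_m=\emptyset$.

Suppose instead that $\Sigma'_m=S'*F$, where $S'$ has arguments $(x,z)$.
Write $c[\Sigma_m]=p*f$ with $p\models S'$ and $f\models F$.
The heap $p$ allocates $x$, and its cell there is $c_S=\{x\mapsto y\}$ for some $S\in\Sigma_m$, which collides with $S'$.
We show that $\Enclosed(\Sigma,S,S')$ holds.
A matching step is then available, a contradiction.

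If $S$ is a pointer, the only requirement is that $y=z$ when $S'$ is a pointer too.
This holds because then $p=\{x\mapsto z\}$.

If $S$ is a segment, take any integer $w\notin A\cup\{y\}$.
Replacing $c_S$ by the \emph{detour} $\{x\mapsto w,\ w\mapsto y\}$ gives another layout $d$.
So $d[\Sigma_m]=p'*f'$ with $p'\models S'$ and $f'\models F$.
Since $f$ does not allocate $x$, it is also a subheap of $d[\Sigma_m]$, and precision gives $f'=f$.
Hence $p'$ allocates both $x$ and $w$.
Having a model with at least two cells, $S'$ is a segment, and so $w\ne z$ by Proposition~\ref{prop:basic}(a).
As $A$ is finite, some such $w$ exists, so $S'$ is indeed a segment.
As $w$ was arbitrary outside $A\cup\{y\}$, we get $z\in A\cup\{y\}$.
This is $\Enclosed(\Sigma,S,S')$. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:match}]
The number of calls was bounded above.
If a stack satisfies $U$, then it satisfies $G$, and $\Sigma_m=\Sigma'_m=\emptyset$.
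The right-hand side of Proposition~\ref{prop:inv} then holds for every layout, so every model of $\Sigma$ under that stack satisfies $\Sigma'$.
For the second claim, suppose $s\models\Sigma\to\Sigma'$.
Since $s\models G$, Proposition~\ref{prop:inv} supplies the hypothesis of Proposition~\ref{prop:prog}.
Hence $\Sigma_m=\Sigma'_m=\emptyset$ and $s\models U$. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:prove}]
Every stack $s$ chosen in the loop satisfies $\Pi\land\WF(\Sigma)$, so Theorem~\ref{thm:match} applies to it.
Each $U$ is a boolean combination of equalities between arguments occurring in $\Sigma$ and $\Sigma'$, and up to equivalence there are finitely many of these.
In an iteration that does not return, $s$ satisfies $\Pi'\land U$ but, being a model of $\Gamma$, satisfies $\Pi'\land U'$ for no earlier result $U'$.
Thus $U$ is equivalent to no earlier result, and the loop terminates.

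Suppose the answer is $\finvalid$.
If $s\not\models\Pi'$, any heap given by Theorem~\ref{thm:wf} refutes the entailment.
Otherwise $s\not\models U$, and Theorem~\ref{thm:match} gives a refuting heap.

Suppose the answer is $\fvalid$, and let $t,h\models\Pi\land\Sigma$.
By Theorem~\ref{thm:wf}, $t$ satisfies the initial $\Gamma$.
The final $\Gamma$ is unsatisfiable, so $t\models\Pi'\land U$ for one of the computed formulas $U$.
Theorem~\ref{thm:match} now gives $t,h\models\Pi'\land\Sigma'$. \qed
\end{proof}

\begin{remark}
It matters in Proposition~\ref{prop:inv} that $h$ is a layout of the whole of $\Sigma$.
Take $S=\flseg(1,2)$, $S'=\flseg(1,3)$ and $\Sigma=S*\fnext(3,3)$.
Then $\Step(\Sigma,S,S')$ holds, yet $\{1\mapsto3,\ 3\mapsto2,\ 2\mapsto3\}$ satisfies $S*\Residue(S,S')$ and not $S'$.
Proposition~2 of~\cite{NR13}, which is stated for arbitrary heaps, therefore needs a restriction of this kind.
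The theorems are unaffected.
\end{remark}

\section{Conclusion}\label{sec:con}

The correctness of the entailment checker of Navarro P\'erez and Rybalchenko follows from one invariant about a fixed heap and one argument about the last state of a run.
Nothing about the background theories is needed beyond a solver for them.
The proof also locates the countermodels: Proposition~\ref{prop:prog} inspects only the canonical layout and its single detours, so every invalid entailment is refuted by a heap with at most $|\Sigma|+1$ cells.

\end{document}
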